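# On the univariate generating functions of lattice walks confined to the octant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bostan, Bousquet-Mélou, Kauers and Melczer proved that many models of octant walks with a finite group are D-finite. For the other models, they looked in vain for differential equations satisfied by univariate series such as the length generating function. We study these univariate series.

We first consider non-singular Hadamard models with any number of steps. If the group is infinite, we prove that the series counting excursions satisfies no algebraic differential equation, linear or not. This holds even if the underlying quadrant model is D-algebraic, and even if the critical exponent is rational. Hence this series is D-algebraic if and only if it is D-finite, if and only if the group is finite. Under a drift condition, the length generating function is differentially transcendental as well.

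We then consider arbitrary models. If a planar projection is non-singular with an infinite group, and the walk drifts along the remaining axis, we prove that the series counting walks ending on this axis is not D-finite. A further drift condition gives the same result for the length generating function.

## 1. Introduction

A basic question about a class of lattice walks is to locate its generating function among algebraic, D-finite and D-algebraic series. For small-step walks in the quadrant, counted by length and endpoint, the answer is known. The series is D-finite exactly when a certain group is finite (see [6, 9] and the references there). Nine more unweighted models are D-algebraic [2], and the others are not (see [10, 11]).

The systematic study of octant walks began in [4]. Among the 20 804 three-dimensional models with at most six steps, 151 were proved D-finite, by the algebraic kernel method or by a *Hadamard decomposition*. For the others, the evidence against D-finiteness came from univariate specialisations of the generating function. The classification of the groups was completed in [1, 12, 17]. In particular, 58 642 three-dimensional Hadamard models have an infinite group.

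The earlier result closest to ours is due to Bogosel, Perrollaz, Raschel and Trotignon [3]. Following the method of [5], they showed that a Hadamard model is not D-finite if the critical exponent of its excursions is irrational, which is the case for most infinite groups. This argument says nothing when the exponent is rational, and it does not exclude non-linear equations.

We prove here a converse to the Hadamard theorem of [4] in a strong form: an infinite group makes the *univariate* excursion series differentially transcendental. We also obtain non-D-finiteness results for models with no Hadamard structure.

Our starting point is that a quadrant series behaves near its singularity like $(t_*-t)^{\mu(t)}$, with an exponent that varies with $t$. This was observed for a D-algebraic model by Elvey Price, Nessmann and Raschel [13], and the underlying ratio of periods also plays a central role in [9]. A Hadamard model averages such series against a square root. After many turns around the singularity, the average multiplies the $n$th term of a certain expansion by a fractional power of $n$. A classical theorem of Hurwitz then forbids D-algebraicity.

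The results are stated in Section 2. Section 3 collects facts on D-algebraic functions. Section 4 describes the singularity of quadrant series, and Section 5 gives a transcendence criterion. The two theorems are proved in Sections 6 and 7. Section 8 says what remains open.

## 2. Preliminaries and summary of the results

We use the notation of [4]. A model is a set $\mathcal S\subset\{-1,0,1\}^3\setminus\{0\}$, with characteristic polynomial $S(x,y,z)$, and $\bar x=1/x$. The series $O(x,y,z;t)$ counts walks in $\mathbb N^3$ starting at the origin. The group $G$ is generated by the involutions $\phi,\psi,\tau$ that fix $S$ and change respectively $x$, $y$ and $z$.

A model, in any dimension and possibly weighted, is *non-singular* if no closed half-space bounded by a hyperplane through the origin contains all its steps. Then $S$ has a unique minimum on the positive octant, at the *critical point* $(x_c,y_c,z_c)$. We put $t_c=1/S(x_c,y_c,z_c)$.

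A non-singular model is *Hadamard* if, up to a permutation of the coordinates, it has one of the forms
$$S=U(x)+V(x)T(y,z)\quad\text{(H1)},\qquad S=B(y,z)+(x+\bar x)A(y,z)\quad\text{(H2)}.$$
If $U=0$ in (H1), the model is also of the form (H2). In both cases $\phi$ commutes with $\psi$ and $\tau$, so $G$ is finite if and only if $\psi\tau$ has finite order.

A function $f(t)$ is *D-algebraic* if $P(t,f,f',\dots,f^{(j)})=0$ for some non-zero polynomial $P$. Otherwise it is *differentially transcendental*.

**Theorem 1.** *Let $\mathcal S$ be a non-singular Hadamard model.*

1. *If $G$ is infinite, then $O(x_0,y_0,z_0;t)$ is differentially transcendental whenever $0\le x_0<x_c$, $0\le y_0<y_c$ and $0\le z_0<z_c$. In case (H2), the value $x_0=x_c=1$ is also allowed.*
2. *If $G$ is finite, then $O(x,y,z;t)$ is D-finite.*

*In particular, $O(0,0,0;t)$ is D-algebraic if and only if it is D-finite, if and only if $G$ is finite.*

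The new statement is the first one. The second is essentially known [4, 9], and we include a short proof for completeness.

**Theorem 2.** *Let $\mathcal S$ be any model and let $x_0>0$. Assume that the weighted quadrant model $S(x_0,y,z)$ is non-singular with an infinite group, and let $(y_*,z_*)$ be its critical point. Assume that $\partial_xS(x_0,y_*,z_*)>0$, and that some octant walk ends on the positive $x$-axis. Then $O(x_0,y_0,z_0;t)$ is not D-finite for $0\le y_0<y_*$ and $0\le z_0<z_*$.*

For a non-singular $\mathcal S$, the inequality means $x_0>x_c$, by convexity. With $x_0=1$, the theorem applies to $O(1,0,0;t)$, and also to $O(1,1,1;t)$ if $y_*,z_*>1$.

**Examples.**

- For $S=x+\bar x+yz+z+\bar y+\bar z$, the quadrant factor has an infinite group but is D-algebraic [2]. The octant excursion series is differentially transcendental.
- For $S=x+\bar x+yz+\bar y+\bar z+\bar y\bar z$, we have $y_c=z_c$ and $y_c^4=y_c+1$, so $y_c>1$. All eight series $O(x_0,y_0,z_0;t)$ with $x_0,y_0,z_0\in\{0,1\}$ are differentially transcendental.
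- The model $S=(x+\bar x)(yz+\bar y+\bar z)+y\bar z+\bar yz$ has zero drift and a diagonal covariance matrix. Its exponent is thus rational, and the argument of [3] does not apply. A finite group would force $\theta\equiv\pi/2$ in Lemma 5 below, hence $\psi\tau=\tau\psi$, which fails at $(1,2,1)$. So Theorem 1(1) applies.
- The model $S=\bar x+\bar y+\bar z+xyz+x\bar y\bar z$ is not Hadamard. By Theorem 2, its length generating function is not D-finite.

## 3. D-algebraic functions

A D-algebraic function satisfies an *autonomous* equation, that is, a non-trivial polynomial equation in $f,f',\dots$ with constant coefficients. Such an equation persists under analytic continuation. Its *size* is the maximum of its order and its degree. Replacing $f(u)$ by $af(bu+c)$, with $ab\ne0$, does not change the size.

**Lemma 3.**

1. *A locally uniform limit of holomorphic solutions of autonomous equations of bounded size satisfies such an equation. The same holds for coefficientwise limits of power series in $Z$, with the derivation $Z\,d/dZ$.*
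2. *For each autonomous equation $P$ there is an autonomous equation $W$ such that $W(f-g)=0$ for any two solutions $f,g$ of $P$ in a differential integral domain over $\mathbb C$.*
3. *(Hurwitz [16].) The coefficients of a D-algebraic power series lie in a finitely generated field.*

*Proof.* For (1), normalise the coefficient vectors of the equations and extract a convergent subsequence. For (2), the radical differential ideal generated by $P(f)$ and $P(g)$ is a finite intersection of prime differential ideals [20]. Modulo each of them, $f-g$ is D-algebraic. Let $W$ be the product of the resulting equations. ∎

An *exponential polynomial* is a finite sum $\sum P_i(n)\alpha_i^n$, with polynomials $P_i$ and $\alpha_i\neq 0$. We say that $(b_n)_{n\ge1}$ is of *Lambert type* if
$$b_n=\gamma^n\sum_{k\mid n}e(k)\,\frac{\sin \pi n\mu}{\sin\pi k\mu},\tag{1}$$
where $\gamma\ne0$, $\mu\in\mathbb R$, and $e$ is an exponential polynomial. The quotient of sines is always read as a Laurent polynomial in $e^{i\pi\mu}$.

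**Lemma 4.** *Let $(b_n)$ be of Lambert type with $b_1\ne0$, and let $a\in\mathbb Q\setminus\mathbb Z$. Let $(c_n)$ be a sequence for which there are an integer $N$ and a finitely generated field $L$ such that $c_pp^a\in L^*$ for all primes $p\equiv1 \pmod N$. Then $\sum b_nc_nZ^n$ is differentially transcendental.*

*Proof.* For $p$ prime, $b_p=\gamma^pg(p)$, where $g(n)=e(n)+e(1)\sin(\pi n\mu)/\sin(\pi\mu)$. This is an exponential polynomial, and $g(1)=2e(1)\neq0$. By the Skolem–Mahler–Lech theorem, there is an $N'$ such that $g$ has finitely many zeros in the class of $1$ modulo $N'$. By Dirichlet's theorem, $b_p\ne0$ for infinitely many primes $p\equiv1\pmod{NN'}$.

All the $b_n$ lie in a finitely generated field. If the series were D-algebraic, Lemma 3(3) would give a finitely generated field containing $p^a$ for infinitely many primes $p$. The algebraic numbers in this field form a number field, in which all these primes would ramify. This is impossible. ∎

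## 4. Quadrant walks near their critical point

### 4.1. The setting

Let $T_\lambda(y,z)$ be the characteristic polynomial of a weighted small-step quadrant model, the null step being allowed. The weights are polynomials in a parameter $\lambda$, each of them identically zero or positive at $\lambda_0$. We assume that $T_{\lambda_0}$ is non-singular.

Rescale $y$ and $z$, analytically in $\lambda$, so that the critical point is $(1,1)$. Put
$$t_*(\lambda)=1/T_\lambda(1,1),\qquad K=yz(1-tT_\lambda).$$
We work with $(\lambda,t)$ close to the *base point* $(\lambda_0,t_*(\lambda_0))$.

Let $\Phi(y,z;\lambda,t)$ be holomorphic near the product of the closed unit bidisc and the base point. Assume that for real parameters with $t<t_*(\lambda)$,
$$K(y,z)\,\mathcal Q(y,z)=\Phi(y,z)-F(y)-H(z),\tag{2}$$
where $\mathcal Q,F,H$ are holomorphic near the closed bidisc. The main example is $\Phi=yz$, with $\mathcal Q$ the generating function $Q_\lambda(y,z;t)$ of quadrant walks.

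Fix $(y_0,z_0)$ in the open bidisc, possibly depending analytically on $\lambda$. Our aim is to describe the singularity of
$$f(\lambda,t)=\mathcal Q(y_0,z_0).$$

Let $E$ be the curve $K=0$ in $\mathbb P^1\times\mathbb P^1$. The steps generate $\mathbb Z^2$, unless all non-null steps are diagonal. In this *diagonal case*, we assume that (2) is termwise invariant under $(y,z)\mapsto(-y,-z)$, as it is in our applications. We then replace $E$ by its quotient by this fixed-point-free involution, and the functions $y,z$ on $E$ by $y^2,z^2$. The discriminant $\Delta$ below becomes a quadratic in $y^2$, whose roots play the role of $y_2,y_3$. The other two branch points are $y_1=0$ and $y_4=\infty$. Nothing else changes.

### 4.2. The kernel curve

The following is the usual uniformisation [15], written in a form that survives at $t=t_*$.

**Lemma 5.** *There are holomorphic functions $q$ and $\theta$ of $(\lambda,t)$, real at real points, such that $0<\theta<\pi$ and $q/(t_*(\lambda)-t)$ is holomorphic and positive, with the following properties.*

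1. *With $q=e^{-\ell}$, we have $E\simeq\mathbb C/(2\pi\mathbb Z+i\ell\mathbb Z)$. For $q=0$, the curve $E$ is $\mathbb C/2\pi\mathbb Z$ completed by a node. The coordinates are meromorphic in $(u,\lambda,t)$, and $y(-u)=y(u)$, $z(2\theta-u)=z(u)$.*
2. *For $R$ large, in the "neck" $R\le\operatorname{Im}u\le\operatorname{Re}\ell-R$, the coordinates are holomorphic functions of $v=e^{iu}$, $v'=q/v$ and $\lambda$, with*
$$y=1-a(v+v')+\cdots,\qquad z=1-b(e^{-i\theta}v+e^{i\theta}v')+\cdots,\qquad a,b>0.$$
3. *For real $t\le t_*$, the set $\{|y|<1\}$ lifts to a strip $\Sigma_y$, symmetric about $0$ and containing the line $\operatorname{Re}u=0$. Likewise $\{|z|<1\}$ lifts to a strip $\Sigma_z$, symmetric about $\theta$ and containing the line $\operatorname{Re}u=\theta$.*
4. *At $t=t_*$ we have $\cos\theta=-T_{yz}/\sqrt{T_{yy}T_{zz}}$, the derivatives being taken at $(1,1)$.*

*Proof.* Write $T=\bar zT_-(y)+T_0(y)+zT_+(y)$ and $\Delta(y)=y^2\big((1-tT_0)^2-4t^2T_+T_-\big)$. For $0\le t\le t_*$, the kernel has no zero on the unit torus, except $(1,1)$ when $t=t_*$. Apart from this case, above each point of the unit circle the two roots $z$ are separated by the unit circle, so $\Delta\neq0$ there.

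By continuity from $t=0$, for $t<t_*$ the quartic $\Delta$ has two roots $y_1,y_2$ inside the circle and two roots $y_3,y_4$ outside. The Hessian of $T$ at $(1,1)$ is definite. Hence, near $t_*$, the roots $y_2,y_3$ are real and merge at $1$, while $y_1,y_4$ stay real, simple and off the circle.

The critical curve is thus irreducible with one node, at which the total space of the family is smooth. With origin above $y_1$, the family is a pull-back of Tate's curve $\mathbb C^*/q^{\mathbb Z}$ [7], and $q$ vanishes simply along $t=t_*(\lambda)$. This gives (1) and the analyticity in (2).

For real $t<t_*$ the four branch points are real, so $q>0$. The line $\operatorname{Re}u=0$ lies above $[y_1,y_2]$, and the line $\operatorname{Im}u=\ell/2$ is the positive real oval of $E$. The set $\{|y|<1\}$ is a double cover of the disc, branched at $y_1$ and $y_2$. The same arguments apply to $z$. Since $z_2$ is attained on the oval, $\theta$ is real. This gives (3).

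Both $(v,v')$ and $(y,z)$ are local coordinates at the node, so $ab\sin\theta\neq0$. The signs of $a$ and $b$ follow from (3). Changing $u$ into $-u$ if needed, we get $0<\theta<\pi$. Finally, the branches $v=0$ and $v'=0$ are tangent to the isotropic lines of the Hessian, which gives (4). ∎

We set $\mu=\pi/\theta$, so that $\mu>1$ at real points.

**Lemma 6.** *If $T$ does not depend on $\lambda$ and has an infinite group, then $\mu$ is not constant. If $T=\lambda A+B$, with $A\ne0$ having non-negative coefficients, and its group over $\mathbb C(\lambda)$ is infinite, then $\mu$ is not a function of $t$ alone.*

*Proof.* We use Manin's theorem of the kernel [18]. It states that a point of a non-isotrivial elliptic curve over $\mathbb C(s)$ is torsion as soon as its elliptic logarithm is a constant linear combination of the periods.

The product of the two involutions acts on $E$ as the translation by a point of the Jacobian. The logarithm of this point is $2\theta=2\pi/\mu$, and $2\pi$ is a period. Take $s=t$ in the first case. In the second, take $s=\lambda$ with $t$ fixed. The family is not isotrivial, because $q$ varies with $s$.

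If $\mu$ does not depend on $s$, it is therefore rational, and hence constant by continuity. The product of the involutions then has the same finite order on all nearby curves. These curves fill an open set, so the group is finite. ∎

### 4.3. An integral formula

What follows is a variant of the conformal gluing formula of [15, 19]. Take real parameters with $t\le t_*$.

The four boundary curves of $\Sigma_y$ and $\Sigma_z$ are disjoint. By Lemma 5(2), they cross the neck near $\operatorname{Re}u=\pm\pi/2$ and $\operatorname{Re}u=\theta\pm\pi/2$, which fixes their order. Consider the points lying to the left of $\Sigma_z$ or of the line $\operatorname{Re}u=0$. Consider also those lying to the right of $\Sigma_y$ or of the line $\operatorname{Re}u=\theta$. These two sets have disjoint closures.

Let $\theta_0$ be the value of $\theta$ at the base point, and put $u^\pm=\theta_0/2\pm iR$. At the base point we can thus join $u^-$ to $u^+$ by a simple path $\Gamma_0$ contained in
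$$\Sigma_y\cap\Sigma_z\cap\{0<\operatorname{Re}u<\theta\}.$$
For nearby $t<t_*$, this set still contains $\Gamma_0$. By Lemma 5(2), it also contains the segment $\Gamma_1=[u^+,u^-+i\ell]$. Let $\Gamma$ be the union of the translates of $\Gamma_0\cup\Gamma_1$ by $i\ell\mathbb Z$.

Define $h=F(y(u))$ to the left of $\Gamma$ and $h=-H(z(u))$ to its right. By (2), the jump of $h$ across $\Gamma$ is $\Phi$.

The map $\zeta=\cos\mu u$ sends the strip $0\le\operatorname{Re}u\le\theta$ onto the plane. It identifies $u$ with $-u$ on the left side of the strip, and $u$ with $2\theta-u$ on the right side. So $h$ is a bounded holomorphic function of $\zeta$ off the image of $\Gamma$. For $u_1,u_2$ in the strip and off $\Gamma$, Cauchy's formula gives, with the appropriate orientation,
$$h(u_1)-h(u_2)=I(u_1,u_2):=\frac1{2\pi i}\int_\Gamma\Phi\; d\log\frac{\cos\mu u-\cos\mu u_1}{\cos\mu u-\cos\mu u_2}.$$

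Now let $|y|,|z|<1$, with lifts $u_y\in\Sigma_y$ and $u_z\in\Sigma_z$. We bring these points into the strip by finitely many reflections. We use $u\mapsto-u$ in $\Sigma_y$ and $u\mapsto2\theta-u$ in $\Sigma_z$, and apply $F+H=\Phi$ whenever we land on the other side of $\Gamma$. The reflections do not change $I$. Hence
$$F(y)+H(z)=I(u_y,u_z)+\sum\pm\Phi,\tag{3}$$
where the finite sum involves values of $\Phi$ at points of $\Sigma_y\cap\Sigma_z$ obtained from $u_y$ and $u_z$ by reflections. If such a point falls on $\Gamma$, we move $\Gamma_0$ slightly.

### 4.4. The jump across the cut

**Proposition 7.** *Assume that $\mu$ is not constant. Near the base point, $f$ extends to a bounded holomorphic function on $|\arg(t_*(\lambda)-t)|<3\pi/2$. There are functions $B_n$, holomorphic in a fixed neighbourhood of the base point and bounded there by $C^n$, such that for real $\lambda$ and $t>t_*(\lambda)$,*
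$$f(\lambda,t+i0)-f(\lambda,t-i0)=\sum_{n\ge1}B_n(\lambda,t)\,(t-t_*(\lambda))^{n\mu(\lambda,t)}.\tag{4}$$
*The function $B_1$ depends linearly and continuously on $\Phi$. If $\Phi=yz$, then $(B_n)$ is of Lambert type at each real point of the locus $t=t_*(\lambda)$.*

*Proof.* Choose a small circle centred at $(y_0,z_0)$ in a generic complex line, avoiding the zeros of $K$ and the branch points. By (2), $f$ is the mean of $(\Phi-F-H)/K$ on this circle. We insert (3).

The lifts $u_y,u_z$ can be chosen bounded. The finite sum in (3), and the part of $I$ taken along $\Gamma_0$, are then holomorphic at the base point. They do not contribute to the jump.

For $\pm\operatorname{Im}u\ge R$, with $R$ large,
$$d\log\frac{\cos\mu u-\cos\mu u_y}{\cos\mu u-\cos\mu u_z}=\mp2i\mu\sum_{k\ge1}(\cos k\mu u_y-\cos k\mu u_z)\,e^{\pm ik\mu u}\,du.$$
Let $\omega_k$ be the mean of $(\cos k\mu u_y-\cos k\mu u_z)/K$ on the circle. We have $|\omega_k|\le C_1^k$, with $C_1$ independent of $R$.

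Summing over the translates, the remaining part of $f$ is a constant multiple of $\mu\sum_k\omega_k(I_k^+-I_k^-)$, where
$$I_k^+=\frac1{1-q^{k\mu}}\left(\int_{\Gamma_1}\Phi e^{ik\mu u}du+q^{k\mu}\int_{\Gamma_0}\Phi e^{ik\mu u}du\right).$$
The term $I_k^-$ is defined likewise, with $\Gamma_1-i\ell$ and $e^{-ik\mu u}$. These expressions make sense for complex parameters with $\arg q$ bounded. The sum converges uniformly if we first take $R$ large and then $q$ small. This proves the first claim.

In the neck, write $\Phi=\sum_{j,j'\ge0}\Phi_{jj'}v^jv'^{j'}$, with coefficients depending on $\lambda$ only. Integrating termwise gives
$$\int_{\Gamma_1}\Phi e^{ik\mu u}du=\alpha_k+q^{k\mu}\beta_k,$$
where $\alpha_k$ and $q^{k\mu}\beta_k$ come from the two endpoints. The functions $\alpha_k$ and $\beta_k$ are single-valued in $(\lambda,t)$, and their only denominators are the $j-j'+k\mu$. After multiplication by $\sin\pi k\mu$, they are holomorphic and $O(C^k)$. Thus
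$$I_k^+=\alpha_k+M_k^+\frac{q^{k\mu}}{1-q^{k\mu}},\qquad M_k^+=\alpha_k+\beta_k+\int_{\Gamma_0}\Phi e^{ik\mu u}du,$$
and similarly for $I_k^-$.

For $t>t_*$, the jump of $q^{n\mu}$ is $-2i|q|^{n\mu}\sin\pi n\mu$. At real points where $\mu$ is irrational, we obtain (4) with
$$B_n=\gamma^n\sum_{k\mid n}e_k\frac{\sin\pi n\mu}{\sin\pi k\mu},\qquad e_k=C_0\,\mu\,\omega_k\,(M_k^+-M_k^-)\sin\pi k\mu.$$
Here $\gamma=(q/(t_*-t))^\mu$ and $C_0$ is a constant. These $B_n$ are holomorphic, of size $O(C^n)$, and linear and continuous in $\Phi$. By continuity, (4) holds at all real points with $t>t_*$.

Finally, let $q=0$ and $\Phi=yz$, which is then a rational function of $v$. We have $M_k^\pm=M(\pm k\mu)$, where $M(s)$ is the finite part of $\int\Phi e^{isu}du$ along $\Gamma_0$ extended vertically to infinity. Translating the path by $2\pi$ multiplies $M(s)$ by $e^{2\pi is}$. So $(1-e^{2\pi is})M(s)$ is a finite sum of residues of $\Phi e^{isu}$, and $M_k^\pm\sin\pi k\mu$ is an exponential polynomial in $k$.

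By residues again, $\omega_k$ is a fixed linear combination of derivatives of $\cos k\mu u_y$ and $\cos k\mu u_z$ at finitely many points. It is therefore an exponential polynomial too, and so is $e_k$. ∎

**Lemma 8.** *Fix $\lambda=\lambda_0$, and evaluate $\mu$ and $B_1$ at the base point. For each integer $j>\mu$ there is a constant $C_j\neq0$ such that*
$$\partial_t^jf=(C_jB_1+o(1))\,(t_*-t)^{\mu-j}\qquad(t\uparrow t_*).\tag{5}$$
*Moreover, $B_1\neq0$ for $f=Q(0,0;t)$.*

*Proof.* Let $J(\eta)$ be the jump (4) at $t=t_*+\eta$. By Cauchy's formula in a slit disc, $f$ differs from $\frac1{2\pi i}\int_0^\delta J(\eta)\,d\eta/(\eta+t_*-t)$ by a holomorphic function. Since $J(\eta)=(B_1+o(1))\eta^\mu$, this gives (5).

By the theorem of Denisov and Wachtel [8] (see also [5]) and Lemma 5(4), the total weight of excursions of length $n$ is asymptotic to $Ct_*^{-n}n^{-1-\mu}$, with $C>0$, along the multiples of the period. So $\partial_t^jQ(0,0;t)$ has exact order $(t_*-t)^{\mu-j}$. ∎

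Formula (5) has a consequence that we call *domination*. Suppose that $f$ and $\tilde f$ have non-negative coefficients, and that $f\ge ct^n\tilde f$ coefficientwise for some $c>0$. If $B_1\ne0$ for $\tilde f$, then $B_1\neq0$ for $f$.

## 5. A transcendence criterion

**Proposition 9.** *Let $\beta=\pm1/2$. Let $\mu(\xi,\eta)$ and $B_n(\xi,\eta)$ be holomorphic in a fixed neighbourhood of $(0,0)$, with $|B_n|\le C^n$. Assume that:*

- *$\mu$ is real at real points, $\mu_0=\mu(0,0)>0$, and $\mu$ is not a function of $\xi+\eta$ alone;*
- *for each small real $\xi$, the sequence $(B_n(\xi,0))$ is of Lambert type, with $B_1(\xi,0)\neq0$.*

*Then the following function of $\sigma>0$ is differentially transcendental:*
$$D(\sigma)=\int_0^\sigma\xi^\beta\sum_{n\ge1}B_n(\xi,\sigma-\xi)\,(\sigma-\xi)^{n\mu(\xi,\sigma-\xi)}\,d\xi .$$

*Proof.* Suppose that $D$ satisfies an autonomous equation $P$. Put $\Psi(s,\sigma)=\mu(s\sigma,(1-s)\sigma)$. Then
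$$D(\sigma)=\sigma^{1+\beta}\int_0^1s^\beta\sum_{n\ge1}B_n(s\sigma,(1-s)\sigma)\,(1-s)^{n\Psi}e^{n\Psi\log\sigma}\,ds.$$
This formula continues $D$ on the Riemann surface of $\log\sigma$, as long as $|\sigma|$ and $\sup_s|e^{\Psi\log\sigma}|$ stay small. Let $D_m$ be the branch reached by turning $m$ times around $0$ on a tiny circle and then moving outwards radially. It satisfies $P$. We distinguish two cases.

**Case 1: $\mu(\xi,0)$ is constant.** Write
$$\Psi=\mu_0+\sigma^dg(s)+O(\sigma^{d+1}),$$
where $g$ is a non-zero real polynomial. We have $g(1)=0$. Choose $\varepsilon=\pm1$ such that $M=\max_{[0,1]}\varepsilon g>0$. This maximum is attained at finitely many points $s_i$, all smaller than $1$.

Fix a ray on which $\sigma^d=-\varepsilon i\rho^d$, where $\rho=|\sigma|$. On this ray and on the $m$th sheet,
$$\Psi\log\sigma=\mu_0\log\sigma+2\pi m\rho^d\,\varepsilon g(s)+O\big(\rho^d|\log\rho|+m\rho^{d+1}\big).$$
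Fix a small $\delta>0$. Define the point $\sigma_m$ of the ray, of modulus $\rho_m$, by
$$\rho_m^{\mu_0}e^{MX}=\delta,\qquad X=2\pi m\rho_m^d.$$
As $m\to\infty$, we have $\rho_m\to0$, and $X\to\infty$ like a multiple of $|\log\rho_m|$. The error term is thus $o(1)$ for $\rho\le\rho_m$. Along the ray $|e^{\Psi\log\sigma}|\le2\delta$, so $D_m$ does extend up to $\sigma_m$.

Now take $\sigma=\sigma_m(1+u/(dMX))$ with $|u|<1$. Uniformly in $s$ and $u$,
$$e^{\Psi\log\sigma}=\delta\zeta_m\exp\big(X(\varepsilon g-M)+u\,\varepsilon g/M+o(1)\big),\qquad|\zeta_m|=1.$$
Pass to a subsequence along which $\zeta_m\to\zeta$.

We apply Laplace's method to the $n$th term. Let $r_i$ be the order of $\varepsilon g-M$ at $s_i$. The point $s_i$ contributes a factor $C_i(nX)^{-a_i}$, with $C_i>0$. Here $a_i=1/r_i$, with $r_i$ even, if $s_i>0$, and $a_i=(1+\beta)/r_i$ if $s_i=0$. In particular, $a=\min a_i$ is rational and is not an integer.

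The $n$th integral is $O((C'\delta)^nX^{-a})$, uniformly in $n$. Hence, locally uniformly in $u$,
$$X^a\sigma_m^{-1-\beta}D_m(\sigma)\longrightarrow\sum_{n\ge1}B_n(0,0)\,n^{-a}\Big(\sum_{i:\,a_i=a}C_i(1-s_i)^{n\mu_0}\Big)Z^n,\qquad Z=\delta\zeta e^u .$$
By Lemma 3(1), this series in $Z$ is D-algebraic. The inner sums are positive and lie in a finitely generated field. This contradicts Lemma 4.

**Case 2: $\nu(\sigma)=\mu(\sigma,0)$ is not constant.** Since $\Psi$ depends on $s$, there is an interval $\mathcal I$ of small positive $\sigma$ on which $\nu'\ne0$ and
$$\Psi(s,\sigma)-\nu(\sigma)\sim b(\sigma)(1-s)^r\qquad(s\to1),$$
with $b(\sigma)\neq0$ and $r\ge1$ fixed.

Fix $\sigma\in\mathcal I$ such that $\nu=\nu(\sigma)$ is irrational, and let $m\to\infty$ through even values. The $n$th term of $D_m$ is an oscillatory integral with real phase $2\pi nm\Psi$. We claim that, for some integer $N$ and all $j\ge0$,
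$$\partial_\sigma^jD_m\sim\mathcal A_j+\sum_{n\ge1}e^{2\pi in\nu m}\,m^{-n\nu/r}\,\mathcal R_{j,n},\tag{6}$$
where:

- $\mathcal A_j$ is a series in descending powers of $m^{1/N}$, whose coefficients are almost periodic sequences;
- $\mathcal R_{j,n}$ is a series in descending powers of $m^{1/N}$, whose coefficients are polynomials in $\log m$;
- the leading term of $\mathcal R_{j,n}$ is $(2\pi in\nu'm)^j\,m^{-1/r}\,\kappa_0\kappa_1^n\,h_n(\sigma)$, where $\kappa_0\kappa_1\neq0$ and
$$h_n(\sigma)=B_n(\sigma,0)\;\Gamma\Big(\frac{n\nu+1}r\Big)\,n^{-(n\nu+1)/r}.$$

To see this, differentiate under the integral sign, and use a smooth cut-off to isolate $s=1$ from the other stationary points. Away from $s=1$, the method of stationary phase gives $\mathcal A_j$. Its coefficients are absolutely convergent combinations of the $e^{2\pi inm\Psi(s_i,\sigma)}$, where $s_i$ runs over $0$ and the interior stationary points.

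Near $s=1$, expand the amplitude in terms $(1-s)^{n\nu+l}\log^{l'}(1-s)$ and apply Erdélyi's lemma [14]. The leading term comes from $\int_0^\infty w^{n\nu}e^{2\pi inmbw^r}dw$.

The sum over $n$ causes no difficulty. The derivatives of the $n$th amplitude that are used are bounded by a polynomial in $n$ times a decreasing geometric sequence. Moreover, for large $n$ the amplitude vanishes at $s=1$ to high order. Repeated integration by parts then makes the contribution of $s=1$ smaller than any prescribed power of $m$. This proves (6).

Expansions of the form (6) are unique, because an almost periodic sequence that tends to $0$ vanishes. So they formally satisfy $P$ and all its derivatives. Evaluate all the almost periodic coefficients at $m=0$. This is a ring homomorphism into an integral domain $\mathcal K$ of formal series in powers of $m$ and $\log m$.

Since $\nu$ is irrational, the exponent of $m$ in a term determines the index $n$. Thus $Y=m^{-\nu/r}$ behaves in $\mathcal K$ as an independent variable, and setting $Y=0$ is another homomorphism. Consequently the two sequences
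$$\Big(\mathcal A_j+\sum_nY^n\mathcal R_{j,n}\Big)_{j\ge0}\qquad\text{and}\qquad(\mathcal A_j)_{j\ge0}$$
are the successive derivatives at $0$ of two formal power series solutions of $P$ over $\mathcal K$. By Lemma 3(2), their difference satisfies an equation $W$ that depends only on $P$.

Give the $j$th derivative the weight $j-1/r$, and extract the highest power of $m$ from this identity. Only the monomials of $W$ of maximal weight contribute, through the leading terms of the $\mathcal R_{j,n}$. It follows that $\sum h_n(\sigma)Z^n$ satisfies an autonomous equation in $Z\,d/dZ$, of size at most that of $W$.

The $h_n$ are continuous in $\sigma$. By Lemma 3(1), the same conclusion holds for every $\sigma\in\mathcal I$. Choose $\sigma$ such that $\nu$ is rational and $a=(\nu+1)/r$ is not an integer. Choose $N'$ such that $N'\nu/r\in\mathbb Z$. For primes $p\equiv1\pmod{N'}$,
$$\Gamma\Big(\frac{p\nu+1}r\Big)\,p^{-(p\nu+1)/r}\in\mathbb Q^*\,\Gamma(a)\,p^{-a}.$$
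This contradicts Lemma 4. ∎

## 6. Hadamard walks

We now prove Theorem 1. In Sections 6.1–6.3, the group is assumed to be infinite.

We need one elementary observation. Consider a walk confined to $\mathbb N$ or $\mathbb N^2$, with complex weights, and let $\mathcal P$ be its transition operator on $\ell^2$. For a unit vector $\varphi$, the number $\langle\mathcal P\varphi,\varphi\rangle$ is an average of the characteristic polynomial over the unit torus. So the spectrum of $\mathcal P$ lies in the convex hull of the values of this polynomial on the torus. Hence:

> (∗) The generating function, evaluated in the open unit polydisc, is holomorphic in $t$ and in the weights as long as $1/t$ stays outside this convex hull.

We apply (∗) after rescaling the variables by the critical point.

### 6.1. Models of the form (H2)

Let $T_\lambda=\lambda A+B$ and $\lambda_0=2$, so that $t_*(2)=t_c$. Consider the paths of length $k$ on $\mathbb N$ with steps $\pm1$, a path ending at $i$ having weight $x_0^i$. Their total weight is the $k$th moment of the classical density
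$$\varrho(\lambda)=\frac{\sqrt{4-\lambda^2}}{2\pi(1-\lambda x_0+x_0^2)}\qquad(-2<\lambda<2).$$
The Hadamard decomposition [4, Section 5] therefore reads
$$O(x_0,y_0,z_0;t)=\int_{-2}^2Q_\lambda(y_0,z_0;t)\,\varrho(\lambda)\,d\lambda .$$
Near $\lambda=2$, the density is $(2-\lambda)^\beta$ times a holomorphic unit. Here $\beta=1/2$ if $x_0<1$, and $\beta=-1/2$ if $x_0=1$.

For $\lambda=x+\bar x$ with $|x|=1$, the values of $T_\lambda$ on the torus $|y|=y_c$, $|z|=z_c$ lie in the disc of radius $1/t_c$. So $1/t_c$ belongs to their convex hull only if it is one of them. This forces all monomials of $S$ to be positive, and hence $x^2=1$. By (∗), only $\lambda=\pm2$ can contribute to the singularity at $t_c$.

If $\lambda=-2$ does not contribute, put $f=Q_\lambda(y_0,z_0;t)$. Otherwise there are numbers $\gamma_2,\gamma_3$ of modulus $1$ at which the monomials of $A$ equal $-1$ and those of $B$ equal $1$. Then $Q_{-\lambda}(y,z)=Q_\lambda(\gamma_2y,\gamma_3z)$. We fold the integral and put
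$$f=Q_\lambda(y_0,z_0;t)+\frac{1-\lambda x_0+x_0^2}{1+\lambda x_0+x_0^2}\,Q_\lambda(\gamma_2y_0,\gamma_3z_0;t).$$
Proposition 7 applies to this $f$ by linearity. At $\lambda=2$ the fraction lies in $[0,1]$, and $\gamma_2^j\gamma_3^k=\pm1$ at every reachable endpoint $(j,k)$.

In both cases, $f$ dominates $Q_2(0,0;t)$ at $\lambda=2$, so $B_1\ne0$ at the base point. Up to a function holomorphic at $t_c$,
$$O(x_0,y_0,z_0;t)=\int_{2-\delta}^2f(\lambda,t)\,\varrho(\lambda)\,d\lambda.\tag{7}$$

### 6.2. Models of the form (H1)

We may assume $U\neq0$. Write $U(x)+V(x)w=xA_++A_0+\bar xA_-$, with coefficients affine in $w$. Walks on $\mathbb N$ with these weights, a walk ending at $i$ having the extra weight $x_0^i$, are counted by
$$\mathcal M(w,t)=\frac{\mathcal E}{1-x_0tA_+\mathcal E},\qquad\mathcal E=\frac2{1-tA_0+\sqrt{(1-tA_0)^2-4t^2A_+A_-}}.$$
Let $Q$ be the quadrant series of $T$, and let $w_*=T(y_c,z_c)$. For $0<t<t_c$, the Hadamard decomposition gives
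$$O(x_0,y_0,z_0;t)=\frac1{2\pi i}\oint\mathcal M(w,t)\,Q(y_0,z_0;1/w)\,\frac{dw}w,$$
on a circle of radius slightly larger than $w_*$.

For $|x|=x_c$ and $|w|\le w_*$, we have $|U(x)+V(x)w|\le1/t_c$. Since $U\ne0$, the value $1/t_c$ is attained only at $(x_c,w_*)$. By (∗), $\mathcal M$ is holomorphic at $(w,t_c)$ for $|w|\le w_*$, $w\neq w_*$.

Near $(w_*,t_c)$, the radicand has a simple zero $w_0(t)$, with $w_0(t_c)=w_*$ and $w_0'(t_c)<0$. At that point $tA_+\mathcal E=1/x_c$. Since $x_0<x_c$, the function $\mathcal M$ has a square-root singularity at $w_0(t)$, with a non-zero coefficient.

Enlarge the circle to radius $w_*+\delta$. Up to a function holomorphic at $t_c$, we get
$$O(x_0,y_0,z_0;t)=\int_{w_0(t)}^{w_*+\delta}\sqrt{w-w_0(t)}\;g(w,t)\,Q(y_0,z_0;1/w)\,dw,\tag{8}$$
where $g$ is a holomorphic unit. Here too $B_1\neq0$, by domination. We put $\beta=1/2$.

### 6.3. Differential transcendence

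Put $\sigma=t-t_c$. In (7) and (8), let $\xi$ be the distance from the integration variable to the endpoint $2$ or $w_0(t)$.

The quadrant series in the integrand is critical along a smooth curve $\xi=\xi(\sigma)$, with $\xi(0)=0$ and $\xi'(0)>0$. Rescale $\xi$ by a positive unit depending on $\sigma$, so that this curve becomes $\xi=\sigma$. The quantity $t-t_*$ of Proposition 7 is then $\eta=\sigma-\xi$ times a positive unit.

By Proposition 7, the integral continues analytically to the upper and lower half-neighbourhoods of $\sigma=0$. By bending the path, each continuation extends slightly across the positive axis. By (4), the difference of the two continuations is a function $D(\sigma)$ of the form considered in Proposition 9. The units are absorbed into the $B_n$, which preserves the Lambert type.

We have $B_1(\xi,0)\neq0$ for small $\xi$, by continuity. By Lemma 6, $\mu$ varies with $\xi$ when $\sigma$ is fixed. So $D$ is differentially transcendental.

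If $O(x_0,y_0,z_0;t)$ were D-algebraic, so would be its two continuations, and so would be their difference $D$. This proves Theorem 1(1). ∎

### 6.4. Finite groups

If $G$ is finite, then $\mu$ is a rational constant. Let $\wp$ be the Weierstrass function with periods $2\theta$ and $i\ell$. Summing the kernel of $I$ over the translates by $i\ell\mathbb Z$ gives
$$I(u_y,u_z)=\frac1{2\pi i}\int_{\Gamma_0\cup\Gamma_1}yz\;d\log\frac{\wp(u)-\wp(u_y)}{\wp(u)-\wp(u_z)}.$$
Indeed, the two kernels are elliptic differentials with the same simple poles and residues, and both are invariant under $u\mapsto-u$.

The lattice of $\wp$ is commensurable with that of $E$. So $I$ is a period of an algebraic differential that depends algebraically on $\lambda$, $t$ and the two evaluation points. Such periods satisfy Picard–Fuchs equations in all their parameters. By (2) and (3), $Q_\lambda(y,z;t)$ is D-finite in its four variables. The Hadamard theorem of [4, Section 5] now shows that $O(x,y,z;t)$ is D-finite. ∎

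## 7. Walks drifting along an axis

We now prove Theorem 2. Let $T=S(x_0,y,z)$. There is no parameter $\lambda$ here, and $\mu$ is not constant, by Lemma 6.

Let $O_i$ count the octant walks starting at $(i,0,0)$, and let $A_-(y,z)$ be the coefficient of $\bar x$ in $S$. The functional equation of [4, Section 4.1], at $x=x_0$, has the form (2) with
$$\mathcal Q=x_0^{-i}O_i(x_0,y,z),\qquad\Phi=\Phi_i:=yz\big(1-t\,x_0^{-i-1}A_-(y,z)\,O_i(0,y,z)\big).$$
Indeed, each of the other boundary terms depends on only one of $y$ and $z$.

Since $\partial_xS(x_0,y_*,z_*)>0$, there are $x_1\in(0,x_0)$ and $\delta>0$ such that
$$(t_*+\delta)\,S(x_1,y_*+\delta,z_*+\delta)<1.$$
For $|y|\le y_*+\delta$, $|z|\le z_*+\delta$ and $|t|\le t_*+\delta$, comparison with unconstrained walks gives
$$|O_i(0,y,z;t)|\le O_i(x_1,y_*+\delta,z_*+\delta;t_*+\delta)\le Cx_1^i.$$
So Proposition 7 applies to each $\Phi_i$, and $\Phi_i\to yz$ uniformly as $i\to\infty$. By Lemma 8 and the continuity of $B_1$ in $\Phi$, we have $B_1\neq0$ for the series $O_i(x_0,0,0;t)$ when $i$ is large.

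By concatenating copies of a walk that ends on the positive $x$-axis, we reach points $(i,0,0)$ with $i$ arbitrarily large. Hence $f=O(x_0,y_0,z_0;t)$ dominates $t^nO_i(x_0,0,0;t)$ for some $n$ and some large $i$. So $B_1\ne0$ for $f$.

Suppose that $f$ is D-finite. Then its jump (4) satisfies a linear differential equation, and its branches around $t_*$ span a finite-dimensional space. With $\eta=t-t_*>0$, these branches are
$$J_m=\sum_{n\ge1}B_n\,\eta^{n\mu}\,e^{2\pi inm\mu},\qquad m\ge0.$$
Let $\chi$ be the characteristic polynomial of the monodromy. For all $m\ge 0$,
$$\sum_{n\ge1}B_n\,\eta^{n\mu}\,\chi(e^{2\pi in\mu})\,e^{2\pi inm\mu}=0.$$
Take $\eta$ small with $\mu$ irrational. Multiplying by $e^{-2\pi im\mu}$ and averaging over $m$ gives $\chi(e^{2\pi i\mu})=0$. But $\mu$ takes uncountably many irrational values. This contradiction proves Theorem 2. ∎

## 8. Final comments and questions

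We have classified the excursion series of non-singular Hadamard models. Each is either D-finite or differentially transcendental, and the group decides which. In particular, the D-algebraicity of the nine models of [2] is lost when they are lifted to the octant.

One would like the same conclusion for every non-singular octant model with an infinite group and non-trivial excursions. We have not proved this. Section 6 depends on an exact convolution formula. Without such a formula, we only control the singularity created by an edge of the octant, as in Section 7, and not the one created by its vertex.

We end with three questions.

- **Other drifts.** Does Theorem 1(1) hold for all non-negative $(x_0,y_0,z_0)$? This would cover the length generating functions of all non-singular Hadamard models.
- **Non-linear equations.** Are the series of Theorem 2 differentially transcendental? The jump at $t_*$ alone cannot show this in general, since it is D-algebraic for some Hadamard models.
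- **Finite groups.** Our arguments need a varying exponent $\mu$, so they say nothing about the 19 exceptional models of [4]. Are their univariate series all differentially transcendental?
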